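\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\Cl}{{\mathit{C}\!\ell}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\I}{\mathbb{I}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
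\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Clifford algebras of Lie superalgebras]{The Harish-Chandra isomorphism for Clifford algebras of Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We investigate the invariants in the Clifford algebra $\Cl(\g)$ of a basic classical Lie superalgebra $\g$. First, we construct an injective Harish-Chandra homomorphism on $\Cl(\g)^\g$, compute the semisimple quotient of this algebra, and extend Kostant's theorem that primitive invariants have scalar anticommutators. Second, for the supergroups $GL(m|n)$ and $OSp(m|2n)$ we find the image of the homomorphism. The invariants form a Clifford algebra on primitive generators, infinite in number when the defect is positive, with a single further relation given by the defect. Finally, we prove Kostant's Clifford algebra conjecture for these two series. The part of the Langlands dual is taken by Feigin's Lie algebra of matrices of complex size.
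\end{abstract}
\maketitle

\section*{Introduction}

Three theorems describe the algebra $J=\Cl(\g)^\g$ of invariants in the Clifford algebra of a reductive Lie algebra $\g$. Kostant \cite{Ko} showed that $J$ is the Clifford algebra of the space $P$ of primitive invariants. Bazlov \cite{B2} showed that a Harish-Chandra projection maps $J$ isomorphically onto $\Cl(\h)$, and $P$ onto the Cartan subalgebra $\h$. The third theorem, conjectured by Kostant, identifies the resulting grading of $\h$ with the one defined by a principal $\Sl_2$ in the Langlands dual Lie algebra. It was obtained in type $A$ in \cite{B1}. The general argument of \cite{B2} has a gap, as noted in \cite{AM}, and the proof was completed by Joseph \cite{J} and by Alekseev and Moreau \cite{AM}. Analogues for symmetric pairs are studied in \cite{CGKP}.

For enveloping algebras, the Harish-Chandra isomorphism was carried over to basic classical Lie superalgebras by Kac, Sergeev and Gorelik \cite{Ka,S2,G}. This paper takes the corresponding step for Clifford algebras. Here the projection onto $\Cl(\h)$ is no longer adequate. Already for $\g=\gl(1|1)$ the algebra $J$ is infinite-dimensional and has a square-zero ideal of codimension one, whereas $\Cl(\h)$ has dimension four.

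The remedy is to stop the projection at a Levi subalgebra. If $\g$ has defect $d$, it contains a Levi subalgebra $\fl=\fl'\oplus\gl(1|1)^{\oplus d}$, where $\fl'$ is the Duflo--Serganova reduction of $\g$ and has defect zero. Our first main result, Theorem~\ref{thm:main1}, applies to all basic classical $\g$, the exceptional ones included. It says that the projection of $J$ to $\Cl(\fl)$ is injective. The $(d+1)$st power of the radical of $J$ is therefore zero, and the quotient by the radical is a Clifford algebra on certain primitive invariants of $\fl'$. Moreover, the centre of $U(\g)$ maps to scalars in $\Cl(\g)$, and Kostant's Clifford relation continues to hold.

The second main result, Theorem~\ref{thm:main2}, finds the image for $G=GL(m|n)$ and $G=OSp(m|2n)$. It is cut out by a symmetry condition and by finitely many matching conditions, much as for supersymmetric polynomials. Abstractly,
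\[
 \Cl(\g)^G\cong \Cl(\cP)/(\cR^{d+1}),
\]
where $\cP$ is a space of polynomials in one variable with an explicit bilinear form, and $\cR$ is the radical of the form. A super version of the Hopf--Koszul--Samelson theorem follows.

The last result, Theorem~\ref{thm:main3}, is Kostant's conjecture for these series. For any Borel subalgebra, the primitive invariant of degree $2k+1$ projects to a multiple of $T_k(h_\rho)$. Here $h_\rho\in\h$ corresponds to $\rho$, and the polynomial $T_k$ is the zero weight vector of the $(2k+1)$-dimensional principal component of Feigin's algebra $\gl(\lambda)$. The size $\lambda$ is $m-n$ for $GL(m|n)$ and $m-2n-1$ for $OSp(m|2n)$. The shift by one in the latter case is the trace left by Langlands duality.

We use the three theorems for Lie algebras as input, and transport identities to superspaces by Deligne's method of interpolation \cite{De}. That Feigin's algebras are Langlands dual to the Lie algebras of Deligne's categories was found, in the setting of the Feigin--Frenkel centre, by Riesen \cite{R}; see also \cite{FRU}. Our injectivity proof is an odd version of the usual density argument for Chevalley restriction. The skew-symmetric trace forms on superalgebras were studied earlier in \cite{GPU} for $\osp(1|2n)$, and in \cite{LL}, in connection with the Amitsur--Levitzki identity.

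The results have two limitations. We do not determine the full image for the three exceptional superalgebras, nor for the invariants of $\osp(2m|2n)$ which are not fixed by $OSp(2m|2n)$; for these we have only Theorem~\ref{thm:main1}. And we obtain nothing new for ordinary Lie algebras. In particular, Hitchin's conjecture on primitive forms (see \cite{Jia}) is not advanced here.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Clifford algebras and Harish-Chandra projections}

\subsection{Conventions}
The ground field is $\C$. By a basic classical Lie superalgebra we mean one of
\[
 \gl(m|n),\qquad \osp(m|2n),\qquad D(2,1;\alpha),\qquad G(3),\qquad F(4).
\]
Such a $\g$ has an even non-degenerate supersymmetric invariant form $(\,,\,)$. We fix this form and a Cartan subalgebra $\h$. The Clifford algebra $\Cl(\g)$ is generated by $\g$ subject to
\[
 xy+(-1)^{|x||y|}yx=2(x,y).
\]
Replacing the right-hand side by zero gives the exterior algebra $\ext\g$. As a vector space it is $\ext\g_{\bar0}\otimes S(\g_{\bar1})$. Antisymmetrisation identifies $\ext\g$ with $\Cl(\g)$ as a $\g$-module. The Clifford product is then the wedge product plus terms of lower degree, obtained by contractions.

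Write $J=J(\g)=\Cl(\g)^\g$. This is a graded subspace of $\ext\g$. Its elements have weight zero, so they are even vectors of the superspace $\ext\g$. From now on, the words \emph{even} and \emph{odd} applied to invariants refer to their degree. For an orthogonal direct sum one has $J(\fa\oplus\fa')=J(\fa)\otimes J(\fa')$, where odd elements of different factors anticommute.

There is an algebra homomorphism $\delta\colon U(\g)\to\Cl(\g)$, determined by $\delta(\g)\subset\ext^2\g$ and $[\delta(x),y]=[x,y]$ for $x,y\in\g$. For a non-degenerate subspace $\fa\subset\g$, we denote by $\res_\fa\colon\ext\g\to\ext\fa$ the map induced by orthogonal projection.

\subsection{Projection to a Levi subalgebra}
Let $t\in\h$ be such that $\ad t$ has real eigenvalues. Their signs give a decomposition $\g=\fu^-\oplus\fl\oplus\fu$, and we call $\fl$ a Levi subalgebra. The spaces $\fu$ and $\fu^-$ are isotropic, dual to each other and orthogonal to $\fl$. Hence
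\[
 \Cl(\g)=\Cl(\fl)\oplus\bigl(\fu^-\Cl(\g)+\Cl(\g)\fu\bigr).
\]
Let $\Phi_\fl$ be the projection onto the first summand. It commutes with $\ad\fl$. It is multiplicative on the centraliser of $t$, because there the second summand is a two-sided ideal. Thus it gives an algebra homomorphism $J(\g)\to J(\fl)$. These projections are transitive for nested parabolic subalgebras.

On $\Cl(\g)=\Cl(\fl)\otimes\Cl(\fu\oplus\fu^-)$, the map $\Phi_\fl$ takes the vacuum expectation value in the second factor. By Wick's theorem,
\begin{equation}\label{eq:wick}
 \Phi_\fl=\res_\fl\circ\exp\iota(r).
\end{equation}
Here $r\in\fu\otimes\fu^-$ is the canonical $\fl$-invariant tensor, and $\iota\colon\g\otimes\g\to\End\ext\g$ is double contraction, with the appropriate overall sign. Compare \cite[Lemma 2.4, Proposition 2.5]{B2}.

\subsection{The purely even case}
For a reductive Lie algebra $\g$, with space of primitive invariants $P$, we use the following results.
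\begin{enumerate}
\item[(K1)] \cite{Ko}. The space $J$ is $\ext P$ under the wedge product and $\Cl(P)$ under the Clifford product. The two products agree on pairwise orthogonal homogeneous elements of $P$.
\item[(K2)] \cite[Theorem 4.1, Proposition 4.5]{B2}. The map $\Phi_\h\colon J\to\Cl(\h)$ is an isomorphism, and $\Phi_\h(P)=\h$.
\item[(K3)] \cite{J,AM}. Let $\g$ be simple and identify $\h$ with the Cartan subalgebra of the Langlands dual $\g^\vee$ by means of the form. Then $\Phi_\h(P\cap\ext^{2k+1}\g)$ is the zero weight space of the sum of the $(2k+1)$-dimensional submodules of $\g^\vee$ for its standard principal $\Sl_2$.
\end{enumerate}
The first two pass from semisimple to reductive $\g$ on tensoring with the Clifford algebra of the centre.

\section{Restriction to the centraliser of an odd square}

\subsection{The Levi subalgebra $\fl$}\label{subsect:levi}
Let $\beta_1,\dots,\beta_d$ be a maximal set of linearly independent, pairwise orthogonal isotropic roots. The number $d$ is the defect of $\g$. Let $\fl$ be the sum of $\h$ and the root spaces of all roots orthogonal to every $\beta_j$. Inspection of the root systems gives an orthogonal decomposition into ideals
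\[
 \fl=\fl'\oplus\fa_1\oplus\dots\oplus\fa_d .
\]
Here $\fa_j$ has roots $\pm\beta_j$ and is isomorphic to $\gl(1|1)$ with its supertrace form, while $\fl'$ is as follows:
\[
\begin{array}{c|ccccc}
\g&\gl(m|n)&\osp(m|2n)&D(2,1;\alpha)&G(3)&F(4)\\ \hline
d&\min(m,n)&\min(\lfloor m/2\rfloor,n)&1&1&1\\
\fl'&\gl(m-d|n-d)&\osp(m-2d|2n-2d)&\C&\Sl_2&\Sl_3
\end{array}
\]
So $\fl'$ is reductive or is of the form $\osp(1|2k)$. It is the reduction of $\g$ in the sense of \cite{DS}. No root outside $\fl$ lies in the span of the roots of $\fl$, so $\fl$ is a Levi subalgebra. We fix a corresponding $\fu$ and define the \emph{Harish-Chandra homomorphism} to be
\[
 \Phi=\Phi_\fl\colon J\longrightarrow J(\fl)=J(\fl')\otimes J(\fa_1)\otimes\dots\otimes J(\fa_d).
\]

Put $y=\sum_j(e_{\beta_j}+t_je_{-\beta_j})\in\fl_{\bar1}$. Then $(\ad y)^2$ acts on the root space of $\alpha$ by $\sum_jt_j(\alpha,\beta_j)$, for suitably normalised root vectors. We choose the scalars $t_j$ generically, so that
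\begin{equation}\label{eq:y}
 \ad y\ \text{ is invertible on }\ \fl^\perp=\fu\oplus\fu^-.
\end{equation}

\subsection{A Chevalley restriction theorem}
\begin{proposition}\label{prop:inj}
The maps $\res_\fl$ and $\Phi$ are injective on $J$.
\end{proposition}
\begin{proof}
Grade $\ext\g=\ext\fl\otimes\ext\fl^\perp$ by degree in $\fl^\perp$. Suppose that $a\in J$ is non-zero and that its lowest non-zero component $a_k$ has $k>0$. Let $\xi_i$ be a basis of $\fl^\perp$ consisting of root vectors, and let $\partial_i$ be the corresponding left partial derivatives. The part of the equation $(\ad\xi_i)a=0$ in degree $k-1$ reads
\[
 \sum_j[\xi_i,\xi_j]_\fl\wedge\partial_ja_k=0,
\]
where the subscript denotes projection to $\fl$.

Let $b$ be the non-zero component of $a_k$ of least degree in $\fl_{\bar0}$. Let $M_{ij}$ be the component of $[\xi_i,\xi_j]$ in $\fl_{\bar1}$. Then $\sum_jM_{ij}\partial_jb=0$ for all $i$. The entries of $M$ lie in the commutative domain $S(\fl_{\bar1})$, over which $\ext\g$ is a free left module. Evaluation at $y$ turns $M$ into the matrix with entries
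\[
 ([\xi_i,\xi_j],y)=(\xi_i,[\xi_j,y]),
\]
which is invertible by \eqref{eq:y}. Hence $\det M\ne0$, and $\partial_jb=0$ for all $j$. This contradicts $k>0$, so $\res_\fl$ is injective on $J$.

By \eqref{eq:wick}, if $a\in J$ has top homogeneous component $a'$, of degree $s$, then the component of $\Phi(a)$ in degree $s$ is $\res_\fl a'$. As $a'$ is invariant, this is non-zero.
\end{proof}

\subsection{The reduction to $\fl'$}
\begin{lemma}\label{lem:ds}
For $a\in J$ one has $\res_{\fl'}\Phi(a)=\res_{\fl'}a$.
\end{lemma}
\begin{proof}
Let $Y_1$ and $Y_2$ be the actions of $y$ on the two factors of $\fu\otimes\fu^-$. They anticommute, $(Y_1+Y_2)r=0$, and $Y_1$ is invertible by \eqref{eq:y}. So $r'=\frac12Y_1^{-1}r$ satisfies $(Y_1+Y_2)r'=r$. This means that $\iota(r)$ is the supercommutator of $\ad y$ and $\iota(r')$. For $k\ge1$ the element $\iota(r)^{k-1}a$ is annihilated by $\ad y$, and therefore
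\[
 \iota(r)^ka=(\ad y)\,\iota(r')\,\iota(r)^{k-1}a .
\]
The projection $\g\to\fl'$ is $\fl$-equivariant and $y$ commutes with $\fl'$. Hence $\res_{\fl'}\circ\ad y=0$. Now apply \eqref{eq:wick}.
\end{proof}

\section{Primitive invariants of the classical series}

\subsection{Trace forms}
Let $V$ be a finite-dimensional superspace. We treat two cases together. In case (O), $V$ carries an even non-degenerate supersymmetric form. The notation is
\[
\begin{array}{c|cccccc}
&G&\g&(x,y)&\lambda=\lambda(V)&\I&\cP\\ \hline
\text{(L)}&GL(V)&\gl(V)&\str xy&\sdim V&\{0,1,2,\dots\}&\C[x]\\
\text{(O)}&OSp(V)&\osp(V)&\frac12\str xy&\sdim V-1&\{1,3,5,\dots\}&x\,\C[x^2]
\end{array}
\]
Put $J_G=\Cl(\g)^G$. This equals $J$, except for $\osp(2m|2n)$ with $m>0$, where $G$ has an outer component.

For $k\in\I$, let $p_k\in\ext^{2k+1}\g$ correspond, under the form, to the antisymmetrisation of $\str(x_1\cdots x_{2k+1})$. In case (L), $p_0$ is the identity matrix. For $\gl_N$ and $\mathfrak{so}_{2r+1}$, the non-zero $p_k$ are the classical basis of $P$.

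\begin{lemma}\label{lem:fft}
The space $J_G$ is spanned by wedge products of distinct $p_k$, $k\in\I$.
\end{lemma}
\begin{proof}
The first fundamental theorem says that $G$-invariant tensors in $V$ and $V^*$ are spanned by complete contractions. See \cite{S1,BR} for (L) and \cite{LZ,DLZ} for (O). So an invariant multilinear form on $\g$ is a combination of products of supertraces. After antisymmetrisation, a supertrace of even length vanishes by cyclic symmetry. In case (O), one of length $2k+1$ with $k$ even vanishes by transposition. Finally, $p_k\wedge p_k=0$ because the degree is odd.
\end{proof}

\subsection{Interpolation}\label{subsect:interp}
Consider decompositions
\[
\begin{aligned}
 \text{(L)}\quad &V=V_1\oplus\dots\oplus V_s, &\fl&=\textstyle\bigoplus_j\gl(V_j),\\
 \text{(O)}\quad &V=V_1\oplus\dots\oplus V_s\oplus U\oplus V_s^*\oplus\dots\oplus V_1^*,\quad &\fl&=\textstyle\bigoplus_j\gl(V_j)\oplus\osp(U).
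\end{aligned}
\]
In this subsection and in \ref{subsect:pi}, $\fl$ denotes any Levi subalgebra of this kind, and $\fu$ consists of the strictly upper block triangular matrices. The form on $\g$ restricts to the chosen forms on the summands of $\fl$.

A \emph{diagram} is a tensor obtained from copies of the identity tensors in $V_j\otimes V_j^*$ and of the inverse form in $U\otimes U$, by taking a tensor product and permuting the factors with the sign rule. Call a family of tensors \emph{universal} if it is a fixed linear combination of diagrams whose coefficients are polynomials in $\sdim V_j$ and $\sdim U$. A contraction of a diagram is a diagram, multiplied by a superdimension if a loop is closed. Therefore wedge products, Clifford products and, by \eqref{eq:wick}, the map $\Phi_\fl$ preserve universality. The $p_k$ are universal.

\begin{lemma}\label{lem:interp}
Suppose that a universal family vanishes whenever the spaces $V_j$ and $U$ are purely even of large dimension, with $\dim U$ odd. Then it vanishes for all superspaces.
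\end{lemma}
\begin{proof}
Distinct diagrams of a given tensor type are linearly independent on even spaces of large dimension. So the coefficient polynomials vanish on a Zariski dense set.
\end{proof}

\subsection{Discrete Chebyshev polynomials}
For $f\in\C[x]$, choose a polynomial $F$ with $F(x+\frac12)-F(x-\frac12)=f(x)$, and put
\[
 \tau_\lambda(f)=F(\lambda/2)-F(-\lambda/2).
\]
If $\lambda=N$ is a positive integer, this is the sum of the values of $f$ on the set
\[
 Z_N=\{\tfrac{N-1}2,\ \tfrac{N-3}2,\ \dots,\ -\tfrac{N-1}2\}.
\]
Put $Z_0=\emptyset$. Define monic polynomials $T_k=T_k(x;\lambda)$ by $T_0=1$, $T_1=x$ and
\[
 T_{k+1}=xT_k-b_kT_{k-1},\qquad b_k=\frac{k^2(\lambda^2-k^2)}{4(4k^2-1)} .
\]
They have parity $(-1)^k$ in $x$ and satisfy
\begin{equation}\label{eq:orth}
 \tau_\lambda(T_jT_k)=0\quad(j\ne k),\qquad \tau_\lambda(T_k^2)=\lambda\,b_1\cdots b_k .
\end{equation}
For large integers $\lambda$ these are the classical relations for the discrete Chebyshev polynomials. They hold for all $\lambda$ because both sides are polynomial in $\lambda$.

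Equip $\cP$ with the form $B(f,g)=\tau_\lambda(fg)$ in case (L), and $B(f,g)=\frac12\tau_\lambda(fg)$ in case (O). As $\lambda$ is an integer, \eqref{eq:orth} gives an orthogonal decomposition $\cP=\cN\oplus\cR$, with
\[
 \cN=\mathrm{span}\{T_k: k\in\I,\ k<|\lambda|\},\qquad
 \cR=\mathrm{span}\{T_k: k\in\I,\ k\ge|\lambda|\}.
\]
The form is non-degenerate on $\cN$, and $\cR$ is its radical. By \eqref{eq:orth}, $T_k$ vanishes on $Z_{|\lambda|}$ for $k\ge|\lambda|$. Hence $\cR$ consists exactly of the elements of $\cP$ that vanish on $Z_{|\lambda|}$.

\subsection{The map $\pi$}\label{subsect:pi}
Given a Borel subalgebra, let $h_\rho\in\h$ correspond under the form to the Weyl vector $\rho=\rho_{\bar0}-\rho_{\bar1}$. We regard $h_\rho$ as an operator on $V$, so that $f(h_\rho)\in\h$ for $f\in\cP$.

\begin{lemma}\label{lem:const}
There are non-zero constants $c_k$, $k\in\I$, such that
\[
 \Phi_\h(p_k)=c_k\,T_k(h_\rho;\lambda)
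\]
whenever $V$ is purely even of sufficiently large dimension, odd in case \textup{(O)}.
\end{lemma}
\begin{proof}
The dual Lie algebra is $\gl_\lambda$ or $\mathfrak{sp}_\lambda\subset\gl_\lambda$. Its principal $\Sl_2$ acts irreducibly on $\C^\lambda$, and the element $h/2$ of this $\Sl_2$ corresponds to $h_\rho$ and has spectrum $Z_\lambda$. The elements of $U(\Sl_2)$ of degree at most $k$ span the sum of the components of $\End\C^\lambda$ of dimension at most $2k+1$. The zero weight part of this sum consists of the polynomials in $h/2$ of degree at most $k$. Different components are orthogonal for the trace form. So the zero weight vector of the $(2k+1)$-dimensional component is $T_k(h/2;\lambda)$. By (K3), the formula holds with a non-zero scalar $c_k(\lambda)$. For $k=0$ it is clear, with $c_0=1$.

It remains to show that the scalar is independent of $\lambda$. Take $\fl$ with three blocks: a space of dimension $a$, a line $L$, and a space of dimension $b$, which in case (O) is $U$. By (K2) and transitivity, $\Phi_\fl(p_k)$ is a sum of primitive invariants of the three summands of $\fl$. Its coefficient $F(a,b)$ along the identity of $\gl(L)$ is therefore the corresponding coordinate of $\Phi_\h(p_k)$:
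\[
 F(a,b)=c_k(\lambda)\,T_k(x;\lambda).
\]
Here $(x,\lambda)=(\frac{b-a}2,\,a+b+1)$ in case (L), and $(x,\lambda)=(\frac b2,\,2a+b+1)$ in case (O).

By \eqref{eq:wick}, $F$ arises from $k$ contractions in a single cyclic word of length $2k+1$. Each contraction increases the number of cyclic words by at most one, and one word retains the uncontracted letter. So at most $k$ loops are closed, and $F$ is a polynomial of total degree at most $k$ in $x$ and $\lambda$. Its coefficient of $x^k$ is thus a constant, and this coefficient is $c_k(\lambda)$.
\end{proof}

For an arbitrary superspace $V$, define the linear map
\[
 \pi=\pi_V\colon\cP\to J_G,\qquad \pi\bigl(T_k(x;\lambda)\bigr)=c_k^{-1}p_k .
\]
For a decomposition as in \ref{subsect:interp}, write $\sigma_j=\sdim V_j$ and put
\begin{equation}\label{eq:shift}
 \text{(L)}\ \ s_j=\tfrac12\sum_{i>j}\sigma_i-\tfrac12\sum_{i<j}\sigma_i,\qquad
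 \text{(O)}\ \ s_j=\tfrac12\lambda(U)+\tfrac12\sigma_j+\sum_{i>j}\sigma_i .
\end{equation}

\begin{proposition}\label{prop:pi}
The following hold for all superspaces and all $f,g\in\cP$.

$(a)$ $\pi(f)\pi(g)+\pi(g)\pi(f)=2B(f,g)$.

$(b)$ The Clifford product of distinct $p_k$ equals their wedge product.

$(c)$ $\Phi_\fl(\pi_Vf)=\pi_U(f)+\sum_j\pi_{V_j}\bigl(f(x+s_j)\bigr)$, where the first term is omitted in case \textup{(L)}.
\end{proposition}
\begin{proof}
The $T_k$ are monic, with coefficients polynomial in $\lambda$. So for fixed $f$ and $g$, each identity is between universal families. By Lemma~\ref{lem:interp} we may assume that all the spaces are even of large dimension, with $V$ and $U$ of odd dimension in case (O).

Then $(b)$ is part of (K1). By Lemma~\ref{lem:const}, $\Phi_\h(\pi f)=f(h_\rho)$. Since $(f(h_\rho),g(h_\rho))=B(f,g)$, assertion $(a)$ follows from (K2). The restriction of $h_\rho$ to $V_j$ is the analogous operator for $\gl(V_j)$ plus the scalar $s_j$, and its restriction to $U$ is the analogous operator for $\osp(U)$. So the two sides of $(c)$ have the same projection to $\Cl(\h)$. They are equal by (K2) applied to $\fl$.
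\end{proof}

By Lemma~\ref{lem:fft} and parts $(a)$ and $(b)$, the map $\pi$ extends to a surjective algebra homomorphism
\begin{equation}\label{eq:onto}
 \pi\colon\Cl(\cP,B)=\Cl(\cN)\otimes\ext\cR\longrightarrow J_G .
\end{equation}

\subsection{The two building blocks}
\begin{lemma}\label{lem:zero}
Suppose that $\g$ has defect zero. Then $\pi(\cR)=0$, the map $\pi\colon\Cl(\cN)\to J_G$ is an isomorphism, and $\Phi_\h$ is injective on $J_G$.
\end{lemma}
\begin{proof}
The group $G$ is reductive or is $OSp(1|2n)$, so its finite-dimensional modules are completely reducible. Hence the canonical form on $\ext\g$ is non-degenerate on $J_G$. On homogeneous elements this form is, up to a non-zero factor, the term of degree zero in the Clifford product.

Let $k\in\I$, $k\ge|\lambda|$. Then $p_k^2=0$ by Proposition~\ref{prop:pi}$(a)$. The product of $p_k$ with a monomial in distinct $p_j$ is thus zero or, by part $(b)$, homogeneous of positive degree. So $p_k$ is orthogonal to $J_G$, and $p_k=0$.

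A non-degenerate Clifford algebra has no proper non-zero $\mathbb Z/2$-graded ideals. Both $\pi$ and $\Phi_\h\circ\pi$ are therefore injective on $\Cl(\cN)$, and \eqref{eq:onto} completes the proof.
\end{proof}

\begin{lemma}\label{lem:gl11}
For $\g=\gl(1|1)$, the map $\pi\colon\C[x]\to J$ is injective. Its image $A^+$ is the odd part of $J$. One has $J=\C\oplus A^+$ and $(A^+)^2=0$.
\end{lemma}
\begin{proof}
Use the basis $I$, $H=E_{11}$, $e=E_{12}$, $f=E_{21}$, and put $z=e\wedge f$. An element of weight zero and odd degree has the form $I\wedge F_1(z)+H\wedge F_2(z)$. Modulo the ideal generated by $I$, the operator $\ad e$ sends it to $-e\wedge F_2(z)$. So invariance forces $F_2=0$. Conversely, each $I\wedge z^k$ is invariant, since $[e,f]=I$ and $I\wedge I=0$.

Thus $p_k$ is a multiple of $I\wedge z^k$. The vector $I$ is orthogonal to $I$, $e$ and $f$, so both the wedge product and the Clifford product of two such elements vanish. By Lemma~\ref{lem:fft}, $J$ is spanned by $1$ and the $p_k$. As $I\wedge z^k\ne0$, every $p_k$ is non-zero.
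\end{proof}

We write $A=\C\oplus A^+$ for this algebra.

\section{$\Phi$ is injective}

\subsection{The first main theorem}
We return to an arbitrary basic classical $\g$, with $\fl$ as in \ref{subsect:levi}. Let $P(\fl')$ be the space of primitive invariants of $\fl'$. For $\osp(1|2k)$ this means $\pi(\cN)$. Define a graded subspace $P'\subset P(\fl')$ by omitting
\begin{itemize}
\item the Pfaffian generator, if $\g=\osp(2m|2n)$ with $m>n\ge1$;
\item the generator of degree $5$, if $\g=F(4)$;
\item the generator of degree $1$, if $\g=D(2,1;\alpha)$.
\end{itemize}
In all other cases put $P'=P(\fl')$.

Consider also the map
\[
 \mu\colon U(\g)\otimes\g\to\Cl(\g),\qquad \mu(u\otimes x)=\delta(u)x .
\]
For a simple Lie algebra, $\mu$ maps $(U(\g)\otimes\g)^\g$ onto $P$; see \cite{Ko,AM}. The image of the invariants under $\mu$ is thus a substitute for $P$ which makes sense for every $\g$.

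\begin{theorem}\label{thm:main1}
Let $\g$ be a basic classical Lie superalgebra of defect $d$.

$(a)$ The Harish-Chandra homomorphism $\Phi\colon J\to J(\fl')\otimes A^{\otimes d}$ is injective.

$(b)$ The Jacobson radical $K$ of $J$ is the kernel of $\res_{\fl'}$. One has $K^{d+1}=0$ and $J/K\cong\Cl(P')$.

$(c)$ The homomorphism $\delta$ maps the centre of $U(\g)$ to scalars. The anticommutator of any two elements of $\mu\bigl((U(\g)\otimes\g)^\g\bigr)$ is a scalar.
\end{theorem}
\begin{proof}
Part $(a)$ is Proposition~\ref{prop:inj} together with Lemma~\ref{lem:gl11}.

$(b)$ On $J(\fl')\otimes A^{\otimes d}$, the map $\res_{\fl'}$ is the quotient by the ideal generated by the $d$ copies of $A^+$. The $(d+1)$st power of this ideal is zero. By Lemma~\ref{lem:ds} and $(a)$, the map $\res_{\fl'}\colon J\to J(\fl')$ is an algebra homomorphism whose kernel $K$ satisfies $K^{d+1}=0$. It suffices to show that its image is the semisimple algebra $\Cl(P')$.

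The image contains $P'$. Indeed, in the classical series $p_k$ restricts to $p_k$, and the Pfaffian is retained in $P'$ only when $\g=\fl'$. For $G(3)$ and $F(4)$, the cubic invariant $([x,y],z)$ restricts to that of $\fl'$.

In the three cases where $P'\ne P(\fl')$, the image is fixed by every inner automorphism of $\g$ that preserves $\fl'$. For $\osp(2m|2n)$, take the product of a reflection in the natural module of $\fl'$ and a reflection in its orthogonal complement. For $F(4)$ and $D(2,1;\alpha)$, take a lift of the element $-1$ of the Weyl group. In each case the automorphism fixes $P'$ and changes the sign of the omitted generator. So the image lies in $\Cl(P')$.

$(c)$ Put $\h'=\h\cap\fl'$ and $\fm=\h'\oplus\fa_1\oplus\dots\oplus\fa_d$. Choosing a Borel subalgebra of $\fl'$, we get a Levi decomposition $\g=\n^-\oplus\fm\oplus\n$. The projection $\Phi_\fm$ is the composite of $\Phi$ and the projection $J(\fl')\to\Cl(\h')$. It is injective on $J$ by $(a)$, (K2) and Lemma~\ref{lem:zero}.

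We now follow the argument of \cite[Section 3]{AM}. Regard $M=U(\g)\otimes\g$ as the subspace $U(\g)\g$ of the smash product of $U(\g)$ with the tensor algebra of $\g$. Then $M$ is a $U(\g)$-bimodule and $\mu$ is a bimodule map. By the Poincar\'e--Birkhoff--Witt theorem,
\[
 M=(U(\fm)\otimes\g)\oplus(\n^-M+M\n).
\]
The projection onto the first summand commutes with $\ad\fm$, and maps $M^\g$ into $(U(\fm)\otimes\fm)^\fm$. For reasons of weight, $\delta(\n^-)\subset\n^-\Cl(\g)$ and $\delta(\n)\subset\Cl(\g)\n$. So $\Phi_\fm\circ\mu$ annihilates the second summand.

For $b\in\fm$ one has $\Phi_\fm(\delta(b))=\delta_\fm(b)+\chi(b)$, where $\delta_\fm$ is the map $\delta$ for $\fm$, and $\chi$ is a character of $\fm$. Translation by $\chi$ is an $\ad\fm$-equivariant automorphism of $U(\fm)$. It follows that
\[
 \Phi_\fm(\mu(M^\g))\subset\mu_\fm\bigl((U(\fm)\otimes\fm)^\fm\bigr),
 \qquad
 \Phi_\fm(\delta(U(\g)^\g))\subset\delta_\fm(U(\fm)^\fm),
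\]
the second inclusion by the same argument without the factor $\g$.

Both right-hand sides can be computed one summand of $\fm$ at a time. We have $\delta_\fm(\h')=0$. The centre of $U(\fa_j)$ maps to even elements of $A$, which are scalars by Lemma~\ref{lem:gl11}. The space $(U(\fa_j)\otimes\fa_j)^{\fa_j}$ maps to odd elements of $A$, that is, to the $j$th copy $A_j^+$ of $A^+$. So the second right-hand side is $\C$. The first lies in $\h'\oplus A_1^+\oplus\dots\oplus A_d^+$, where all anticommutators are scalars. Injectivity of $\Phi_\fm$ finishes the proof.
\end{proof}

\section{The image of $\Phi$ and the principal basis}

\subsection{The matching conditions}
Let $G$ be $GL(V)$ or $OSp(V)$. Realise $\fl$ by a decomposition as in \ref{subsect:interp}, with blocks $V_1,\dots,V_d\cong\C^{1|1}$ followed by a block $U$ of defect zero. Then $\lambda(U)=\lambda(V)=\lambda$. The shift \eqref{eq:shift} is $\lambda/2$ for each of $V_1,\dots,V_d$, and there is no shift on $U$. Put
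\[
 \theta_j(f)=\pi_{V_j}\bigl(f(x+\lambda/2)\bigr)\in A_j^+ .
\]
By Lemma~\ref{lem:gl11}, each $\theta_j$ is injective. Identify $\Cl(\cN)$ with a subalgebra of $J(\fl')$ by Lemma~\ref{lem:zero}, and let $\bar f$ be the component of $f\in\cP$ in $\cN$. Proposition~\ref{prop:pi}$(c)$ becomes
\begin{equation}\label{eq:main}
 \Phi(\pi f)=\bar f+\theta_1(f)+\dots+\theta_d(f).
\end{equation}
So $\Phi$ maps $J_G$ into the algebra
\[
 \cB=\Cl(\cN)\otimes\bigotimes_{j=1}^d\bigl(\C\oplus\theta_j(\cP)\bigr).
\]
The symmetric group $S_d$ acts on $\cB$ by the algebra automorphisms which permute the labels $j$.

Suppose that $d\ge1$, and let $\cB'$ be the subalgebra of $\cB$ without the factor $j=1$. For $c\in Z_{|\lambda|}$, let $\partial_c$ be the odd derivation of $\cB'$ which sends $f\in\cN$ to $f(c)$ and annihilates all $\theta_j(\cP)$. Write $b\in\cB$ as $b_0+\sum_i\theta_1(f_i)b_i$, with $b_0,b_i\in\cB'$. We say that $b$ satisfies the \emph{matching conditions} if
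\begin{equation}\label{eq:match}
 \sum_if_i(c)\,b_i=\partial_cb_0\qquad\text{for all }c\in Z_{|\lambda|}.
\end{equation}
For $d=0$ there are no conditions.

\subsection{The second main theorem}
\begin{theorem}\label{thm:main2}
Let $G$ be $GL(m|n)$ or $OSp(m|2n)$, of defect $d$.

$(a)$ The homomorphism $\Phi$ is an isomorphism from $\Cl(\g)^G$ onto the algebra of $S_d$-invariant elements of $\cB$ which satisfy the matching conditions.

$(b)$ The map $\pi$ induces an isomorphism
\[
 \Cl(\cN)\otimes\bigl(\ext\cR/\ext^{>d}\cR\bigr)\xrightarrow{\ \sim\ }\Cl(\g)^G .
\]
\end{theorem}
\begin{proof}
Grade $\cB$ by the number of factors $\theta_j$, and call this the $\theta$-degree. It is at most $d$. An $S_d$-invariant element of $\theta$-degree $s\le d$ is determined by its part involving $\theta_1,\dots,\theta_s$. Since these anticommute, that part may be any element of $\Cl(\cN)\otimes\ext^s\cP$. We view it as a skew-symmetric polynomial in $s$ variables with coefficients in $\Cl(\cN)$.

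For $f\in\cR$, formula \eqref{eq:main} gives $\Phi(\pi f)=\sum_j\theta_j(f)$. Hence $\Phi\circ\pi$ annihilates $\ext^s\cR$ for $s>d$. By Theorem~\ref{thm:main1}$(a)$, so does $\pi$.

Now let $s\le d$ and $w\in\Cl(\cN)\otimes\ext^s\cR$. By \eqref{eq:main}, the element $\Phi(\pi w)$ has no terms of $\theta$-degree less than $s$. Its component of $\theta$-degree $s$ corresponds, under the identification above, to $w$ itself. This triangularity shows that $\pi$ is injective on $\Cl(\cN)\otimes\ext^{\le d}\cR$. Together with \eqref{eq:onto}, it proves $(b)$.

To prove $(a)$, note that each side of \eqref{eq:match} is an odd derivation $\cB\to\cB'$ along the homomorphism $b\mapsto b_0$. On the generator \eqref{eq:main}, the left side is $f(c)$ and the right side is $\bar f(c)$. These are equal, because $\cR$ vanishes on $Z_{|\lambda|}$. So every element of $\Phi(J_G)$ satisfies the matching conditions. It is also $S_d$-invariant, as the generators are.

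Conversely, let $b\ne0$ be $S_d$-invariant and satisfy \eqref{eq:match}. Let $w\in\Cl(\cN)\otimes\ext^s\cP$ represent its non-zero component of least $\theta$-degree $s$. If $s>0$, the part of \eqref{eq:match} in $\theta$-degree $s-1$ says that $w$ vanishes when its first variable lies in $Z_{|\lambda|}$. By skew-symmetry, $w\in\Cl(\cN)\otimes\ext^s\cR$. For $s=0$ this holds trivially. The difference $b-\Phi(\pi w)$ is again invariant, satisfies \eqref{eq:match}, and has only terms of $\theta$-degree greater than $s$. After at most $d+1$ such steps we reach zero, so $b\in\Phi(J_G)$.
\end{proof}

Combining part $(b)$ with Proposition~\ref{prop:pi}$(b)$ gives the super form of the Hopf--Koszul--Samelson theorem.

\begin{corollary}
The algebra $(\ext\g)^G$ is the quotient of the exterior algebra on the $p_k$, $k\in\I$, by the relations
\[
 p_{k_0}\wedge p_{k_1}\wedge\dots\wedge p_{k_d}=0\qquad\text{whenever }k_0,\dots,k_d\ge|\lambda| .
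\]
For $\gl(m|n)$ with $m\ge n$, its Poincar\'e series is
\[
 \prod_{k=0}^{m-n-1}(1+t^{2k+1})\ \sum_{s=0}^n\frac{t^{s(2m-2n+s)}}{(1-t^2)(1-t^4)\cdots(1-t^{2s})} .
\]
\end{corollary}

\begin{remark}
For $\gl(m|n)$, the dimensions in the corollary can also be read off from the skew Cauchy formula and the hook theorem of \cite{S1,BR}. They count the self-conjugate partitions in the $(m|n)$-hook.
\end{remark}

\subsection{Feigin's algebra and Kostant's conjecture}
For $\lambda\in\C$, Feigin's algebra $\gl(\lambda)$ is the quotient of $U(\Sl_2)$ by the relation $ef+fe+\frac12h^2=\frac12(\lambda^2-1)$; see \cite{F}. Under its distinguished $\Sl_2$, which plays the role of a principal one, it decomposes as
\[
 \gl(\lambda)=\bigoplus_{k\ge0}W_k,\qquad \dim W_k=2k+1 .
\]
Its zero weight space is $\C[x]$, where $x=h/2$. The sum of the $W_k$ with $k$ odd is a Lie subalgebra, which interpolates the orthogonal and symplectic series. We put
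\[
 \g^\vee=\bigoplus_{k\in\I}W_k\subset\gl(\lambda),\qquad\lambda=\lambda(V).
\]
The zero weight space of $\g^\vee$ is $\cP$. When $\g$ is $\gl_N$, $\mathfrak{so}_{2r+1}$ or $\mathfrak{sp}_{2r}$, the usual Langlands dual is the image of $\g^\vee$ in $\End\C^{|\lambda|}$.

\begin{theorem}\label{thm:main3}
Let $\g$ be $\gl(m|n)$ or $\osp(m|2n)$, and let $k\in\I$. The zero weight space of the principal component $W_k\subset\g^\vee$ is spanned by $T_k(x;\lambda)$. For every Borel subalgebra of $\g$ containing $\h$,
\[
 \Phi_\h(p_k)=c_k\,T_k(h_\rho;\lambda),
\]
where $c_k\ne0$ depends only on $k$ and on the series. Equivalently, $\Phi_\h(\pi f)=f(h_\rho)$ for all $f\in\cP$.
\end{theorem}
\begin{proof}
The first assertion says that $T_k(x;\lambda)$ is an eigenvector of the adjoint Casimir operator, with the eigenvalue belonging to $W_k$. This is a polynomial identity in $x$ and $\lambda$, of degree at most $k$ in $x$. For large integers $\lambda$ it holds at all $x\in Z_\lambda$, by the first paragraph of the proof of Lemma~\ref{lem:const}. So it holds identically.

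A Borel subalgebra containing $\h$ is given by a decomposition as in \ref{subsect:interp} in which each $V_j$ is an even or odd line, and in case (O) the space $U$ is zero or an even line. Let $E_j\in\h$ be the identity element of $\gl(V_j)$. For a line we have $\cN=\C$, $c_0=1$ and $Z_1=\{0\}$, so $\pi_{V_j}(f)=f(0)E_j$. Also $\pi_U=0$. Proposition~\ref{prop:pi}$(c)$ gives
\[
 \Phi_\h(\pi f)=\sum_jf(s_j)E_j .
\]

It remains to check that $h_\rho=\sum_js_jE_j$. Let $\varepsilon_j$ be the weight of $V_j$, so that $(\varepsilon_j,\varepsilon_j)=\sigma_j=\pm1$. Summing the positive roots with their signs gives
\[
\begin{aligned}
 \text{(L)}\quad 2\rho&=\sum_{i<j}\sigma_i\sigma_j(\varepsilon_i-\varepsilon_j),\\
 \text{(O)}\quad 2\rho&=\sum_{i<j}2\sigma_i\sigma_j\varepsilon_i+\sum_i(1-\sigma_i+\sigma_i\dim U)\,\varepsilon_i .
\end{aligned}
\]
In both cases $(\rho,\varepsilon_j)$ is the number $s_j$ of \eqref{eq:shift}, as required.
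\end{proof}

\begin{thebibliography}{CGKP}

\bibitem[AM]{AM} A.~Alekseev and A.~Moreau, \emph{On the Kostant conjecture for Clifford algebras}, arXiv:1111.2141.

\bibitem[B1]{B1} Y.~Bazlov, \emph{Exterior powers of the adjoint representation of a simple Lie algebra}, PhD thesis, Weizmann Institute, 2003.

\bibitem[B2]{B2} Y.~Bazlov, \emph{The Harish-Chandra isomorphism for Clifford algebras}, arXiv:0812.2059.

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[CGKP]{CGKP} K.~Calvert, K.~Grizelj, A.~Krutov and P.~Pand\v{z}i\'c, \emph{Clifford algebra analogue of Cartan's theorem for symmetric pairs}, preprint, 2025.

\bibitem[De]{De} P.~Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}, in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007, 209--273.

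\bibitem[DLZ]{DLZ} P.~Deligne, G.~I.~Lehrer and R.~B.~Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic super group}, arXiv:1508.04202.

\bibitem[DS]{DS} M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[F]{F} B.~L.~Feigin, \emph{The Lie algebras $\gl(\lambda)$ and cohomologies of Lie algebras of differential operators}, Russian Math. Surveys \textbf{43} (1988), no.~2, 169--170.

\bibitem[FRU]{FRU} B.~Feigin, L.~Rybnikov and F.~Uvarov, \emph{Gaudin model and Deligne's category}, arXiv:2304.04501.

\bibitem[GPU]{GPU} P.-A.~Gie, G.~Pinczon and R.~Ushirobira, \emph{Back to the Amitsur--Levitzki theorem: a super version for the orthosymplectic Lie superalgebra $\osp(1,2n)$}, arXiv:math/0309418.

\bibitem[G]{G} M.~Gorelik, \emph{The Kac construction of the centre of $U(\g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. \textbf{11} (2004), 325--349.

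\bibitem[Jia]{Jia} B.~Jia, \emph{Hitchin's conjecture for $\Sl_n$ in odd prime degree}, arXiv:2609.12118.

\bibitem[J]{J} A.~Joseph, \emph{Zhelobenko invariants, Bernstein--Gelfand--Gelfand operators and the analogue Kostant Clifford algebra conjecture}, arXiv:1109.5854.

\bibitem[Ka]{Ka} V.~G.~Kac, \emph{Laplace operators of infinite-dimensional Lie algebras and theta functions}, Proc. Nat. Acad. Sci. USA \textbf{81} (1984), 645--647.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Clifford algebra analogue of the Hopf--Koszul--Samelson theorem, the $\rho$-decomposition $C(\g)=\End V_\rho\otimes C(P)$, and the $\g$-module structure of $\ext\g$}, Adv. Math. \textbf{125} (1997), 275--350.

\bibitem[LL]{LL} A.~Lebedev and D.~Leites, \emph{The Dzhumadildaev brackets: a hidden supersymmetry of commutators and the Amitsur--Levitzki-type identities}, arXiv:1906.01380.

\bibitem[LZ]{LZ} G.~I.~Lehrer and R.~B.~Zhang, \emph{The first fundamental theorem of invariant theory for the orthosymplectic supergroup}, arXiv:1401.7395.

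\bibitem[R]{R} A.~Riesen, \emph{Interpolating Feigin--Frenkel duality at the critical level to matrices of complex size}, arXiv:2505.10439.

\bibitem[S1]{S1} A.~N.~Sergeev, \emph{The tensor algebra of the identity representation as a module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$}, Math. USSR Sbornik \textbf{51} (1985), 419--427.

\bibitem[S2]{S2} A.~Sergeev, \emph{The invariant polynomials on simple Lie superalgebras}, arXiv:math/9810111.

\end{thebibliography}
\end{document}
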